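\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}

\begin{document}

\title{\textbf{Lax Pairs of the Higher-Order}\\\textbf{Nonlinear Schr\"{o}dinger Equations}\\\textbf{Classified}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A phase-invariant polynomial nonlinear Schr\"{o}dinger equation of any order $n$, with at most $n-2$ differentiations in each nonlinear term, has a semisimple Lax pair with an essential parameter if and only if it belongs to the NLS or the Sasa-Satsuma hierarchy. The matrices may have any size and may depend on $x$, $t$ and derivatives of any order. Outside its five known integrable cases, the Kodama-Hasegawa equation has at most one irreducible Lax pair with values in a simple Lie algebra, and this pair has no parameter.\bigskip
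\end{abstract}

Solitons in optical fibers are understood in great detail because their model, the nonlinear Schr\"{o}dinger (NLS) equation, has a Lax pair with a spectral parameter. For femtosecond pulses the model must be corrected. The first correction is the higher-order NLS (HNLS) equation of Kodama and Hasegawa \cite{KH},
\begin{equation}
iw_{z}+\tfrac{1}{2}w_{yy}+|w|^{2}w+i\alpha w_{yyy}+i\beta|w|^{2}w_{y}+i\gamma w(|w|^{2})_{y}=0, \label{hnls}
\end{equation}
with real $\alpha$, $\beta$, $\gamma$. Five integrable cases are known: the NLS equation, the two derivative NLS equations \cite{KN,CLL} ($\alpha:\beta:\gamma=0:1:1$ and $0:1:0$), the Hirota equation \cite{Hir} ($1:6:0$) and the Sasa-Satsuma equation \cite{SS} ($1:6:3$). Integrable models with dispersion of still higher order are supplied by the NLS hierarchy \cite{AKNS,Ank} and the Sasa-Satsuma hierarchy \cite{Ban}.

Sakovich \cite{Sak} showed that no other case of eq. (\ref{hnls}) passes the Painlev\'{e} test, and that the block matrices proposed by Ghosh and Nandy do not produce a sixth case. Nijhof and Roelofs \cite{NR} found that no other case has an infinite-dimensional prolongation algebra. These results do not exclude all Lax pairs: the Painlev\'{e} test is only an indicator of integrability, and the prolongation method fixes in advance the variables on which the matrices depend. Igonin and Manno classified the Lax pairs of unrestricted differential order for several individual integrable systems, the NLS equation among them \cite{IM1}, and proved non-integrability in this sense for some scalar equations of fifth order \cite{IM2}. Classification results valid for all orders of the equation have been obtained for a different criterion, the existence of higher symmetries \cite{SW,MNW}.

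Here we classify Lax pairs with no bound on the order of the equation, the order of the pair or the size of the matrices. We regard the field $u$ and its conjugate $v$ as independent, denote the total $x$-derivative by $D$, put $u_j=D^ju$, $v_j=D^jv$, and consider the systems
\begin{equation}
u_t=\omega(D)u+N^1,\qquad v_t=-\omega(-D)v+N^2. \label{sys}
\end{equation}
Here $\omega$ is a polynomial of degree $n\geq2$, and $N^1$, $N^2$ are polynomials in $u_j$, $v_j$ without constant or linear terms. All coefficients are complex constants. We assume that the system is phase-invariant, i.e. invariant under $(u,v)\mapsto(\theta u,\theta^{-1}v)$, and that each monomial of $N^1$, $N^2$ contains at most $n-2$ differentiations in total. This class contains eq. (\ref{hnls}) with $\alpha\neq0$. It is preserved by complex rescalings of $t$ and by $(u,v)\mapsto(e^{px+qt}u,e^{-px-qt}v)$, so we always normalize
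\begin{equation}
\omega(k)=\sum_j c_jk^j,\qquad c_n=1,\qquad c_{n-1}=c_0=0. \label{norm}
\end{equation}

A Lax pair $\Psi_x=U\Psi$, $\Psi_t=V\Psi$, or zero-curvature representation (ZCR), is a solution of
\begin{equation}
D_tU-DV+[U,V]=0, \label{zcr}
\end{equation}
where $U$ and $V$ are locally defined holomorphic functions of $x$, $t$ and finitely many $u_j$, $v_j$, with values in a finite-dimensional complex Lie algebra $\fg$. We identify ZCRs related by restriction to a subdomain, by an isomorphism of Lie algebras, or by a gauge transformation
\[
U\mapsto GUG^{-1}+(DG)G^{-1},\qquad V\mapsto GVG^{-1}+(D_tG)G^{-1},
\]
where $G$ is a function of the same kind with values in the group of $\fg$. A ZCR is called \emph{simple} if $\fg$ is simple and no local gauge transformation brings $U$ and $V$ into a proper subalgebra.

Simple ZCRs describe all Lax pairs up to solvable parts. Indeed, bring a given ZCR into a subalgebra of the least possible dimension. If this subalgebra is solvable, the pair is triangular. Otherwise, its projections to the simple quotients are simple ZCRs, because gauge transformations of a quotient lift locally. We call a system \emph{Lax integrable} if it has infinitely many inequivalent simple ZCRs. This is what we mean by an essential parameter; no regular dependence on the parameter is required.

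The two standard spectral problems have the form $U=\lambda J+A$, where $\lambda$ and $\kappa\neq0$ are constants.
\begin{itemize}
\item \textbf{Case (A):} $\fg=\mathfrak{sl}_2$,
\[
J=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A=\begin{pmatrix}0&u\\ \kappa v/2&0\end{pmatrix}.
\]
\item \textbf{Case (B):} $\fg=\mathfrak{sl}_3$, $\lambda\neq0$, $\omega$ is an odd polynomial,
\[
J=\frac13\begin{pmatrix}1&0&0\\0&-2&0\\0&0&1\end{pmatrix},\qquad
A=\begin{pmatrix}0&u&0\\ \kappa v&0&u\\0&\kappa v&0\end{pmatrix}.
\]
\end{itemize}

Let us recall their hierarchies. Give $u$, $v$ and $D$ the weight one. Since $J$ is semisimple and $A\in[J,\fg]$, there is a unique series $W=J+\sum_{j\geq1}W_j\lambda^{-j}$ such that $DW=[U,W]$ and $W_j$ is a differential polynomial of weight $j$ \cite{DS}. If $V$ is the part of $\omega(\lambda)W$ polynomial in $\lambda$, eq. (\ref{zcr}) becomes
\begin{equation}
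A_t=\sum_jc_j[J,W_{j+1}]. \label{hier}
\end{equation}
In the case (A), the right-hand side is off-diagonal, as $A$ is. In the case (B), the diagram automorphism of $\mathfrak{sl}_3$ fixes $A$ and reverses $J$, so it identifies $\lambda$ with $-\lambda$. By uniqueness it multiplies $W_j$ by $(-1)^{j+1}$, and therefore $[J,W_{j+1}]$ has the form of $A$ for odd $j$. The linear part of $[J,W_{j+1}]$ is $(\ad J)^{j-1}D^jA$, phase invariance follows from uniqueness, and the weight bounds the number of differentiations. Hence eq. (\ref{hier}) is a system (\ref{sys}), determined by $\omega$ and $\kappa$. These systems form the NLS hierarchy in the case (A) and the Sasa-Satsuma hierarchy in the case (B). For $\omega=k^3$ their first equations are, respectively,
\begin{equation}
u_t=u_3-3\kappa uvu_1,\qquad u_t=u_3-9\kappa uvu_1-3\kappa u^2v_1. \label{third}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Every simple ZCR of a system (\ref{sys}) is equivalent to one with $U$ given by the case (A) or (B). The constant $\kappa$ is determined by the system, and $V$ is determined by $U$. The members of the NLS and Sasa-Satsuma hierarchies are Lax integrable, and every other system (\ref{sys}) has at most $n-2$ inequivalent simple ZCRs.}

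\medskip\noindent\textbf{Theorem 2.} \emph{The HNLS eq. (\ref{hnls}) is Lax integrable exactly in its five known integrable cases. In any other case it has exactly one simple ZCR if $\alpha\gamma(\beta-\gamma)\neq0$, and none if $\alpha\gamma(\beta-\gamma)=0$.}\bigskip

We first remove all derivatives of $u$ and $v$ from the matrix $U$ of a simple ZCR. Along with eq. (\ref{sys}) we treat the system
\begin{align}
u_t&=u_2+auvu_1+bu^2v_1+2u^2v,\nonumber\\
v_t&=-v_2+auvv_1+bv^2u_1-2uv^2, \label{dnls}
\end{align}
which has one differentiation too many to belong to our class. It is eq. (\ref{hnls}) with $\alpha=0$, $w=u$, $y=x$, $t=iz/2$, $a=2i(\beta+\gamma)$ and $b=2i\gamma$. We write either system as $u^\mu_t=K^\mu=\omega_\mu(D)u^\mu+N^\mu$, where $u^1=u$, $u^2=v$, and we sum over Greek indices in contractions.

The derivations $\nabla=D-\ad U$ and $\nabla_t=D_t-\ad V$ commute. Introduce new variables $\phi^\mu_j$ and put
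\[
\delta_\phi=\sum_j\phi^\mu_j\frac{\partial}{\partial u^\mu_j},\qquad
D\phi^\mu_j=\phi^\mu_{j+1},\qquad D_t\phi^\mu_j=D^j\delta_\phi K^\mu.
\]
In a nonzero expression linear in $\phi$, the operator $\nabla$ raises the highest subscript of $\phi$ by one. Therefore integration by parts splits such an expression uniquely into a term without derivatives of $\phi$ and a term in the image of $\nabla$. In particular,
\begin{equation}
\delta_\phi U=C_\phi+\nabla\Gamma_\phi,\qquad C_\phi=\phi^\mu C_\mu. \label{char}
\end{equation}
The $C_\mu$ are the characteristic elements of Marvan \cite{Mar} and Sakovich \cite{Sak95}. A gauge transformation conjugates all $\nabla^jC_\mu$ by $G$ and replaces $\Gamma_\phi$ by $G(\Gamma_\phi+G^{-1}\delta_\phi G)G^{-1}$.

This already shows that the two hierarchies are Lax integrable. In the cases (A) and (B), the elements $C_1$, $C_2$, $\nabla C_1$ generate $\fg$ at $u=v=0$, hence on a dense set, so the ZCRs are simple. The ratio of Killing products $\langle\nabla^2C_1,C_2\rangle/\langle C_1,C_2\rangle$ is an invariant, and it equals $\lambda^2$ when all $u_j$, $v_j$ vanish.

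For an arbitrary simple ZCR, put $\nabla_\phi=\delta_\phi-\ad\Gamma_\phi$ and $B_\phi=\delta_\phi V-\nabla_t\Gamma_\phi$. The definitions and the linearization $\nabla_t\delta_\phi U=\nabla\delta_\phi V$ of eq. (\ref{zcr}) give
\begin{equation}
[\nabla_\phi,\nabla]=-\ad C_\phi,\qquad[\nabla_\phi,\nabla_t]=-\ad B_\phi,\qquad\nabla_tC_\phi=\nabla B_\phi. \label{comm}
\end{equation}
Take a second set of variables $\psi^\mu_j$ of the same kind, and put
\[
\Lambda=\nabla_\phi C_\psi=\sum_jS^j_{\mu\nu}\phi^\mu_j\psi^\nu .
\]
The \emph{order} of an expression bilinear in $\phi$, $\psi$ is the largest $i+j$ among its terms $\phi^\mu_i\psi^\nu_j$. We need two facts.

\medskip\noindent(I) \emph{If $\Lambda$ vanishes or has order zero, then $\Gamma_\phi=0$ in a suitable gauge.}

Put $\Omega=\delta_\phi\Gamma_\psi-\delta_\psi\Gamma_\phi-[\Gamma_\phi,\Gamma_\psi]$. The symmetry of $\delta_\phi\delta_\psi U$ gives $\nabla\Omega=\nabla_\psi C_\phi-\nabla_\phi C_\psi$. Since $\nabla$ raises the order, $\Omega=0$. This is the Frobenius condition for the equations $\delta_\phi G=-G\Gamma_\phi$, which proves (I).

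In this gauge
\begin{equation}
U=U(x,t,u,v),\quad C_\mu=\frac{\partial U}{\partial u^\mu},\quad S^0_{\mu\nu}=\frac{\partial^2U}{\partial u^\mu\partial u^\nu},\quad\delta_\phi V=B_\phi. \label{flat}
\end{equation}
It follows that $C_\phi\neq0$ for a simple ZCR. Otherwise $\Lambda=0$ and $B_\phi=0$, so $U$ and $V$ would depend on $x$, $t$ only and could be gauged to zero.

\medskip\noindent(II) \emph{If a $\fg$-valued function $S$ satisfies $\nabla S=0$, then $S=0$.}

Eq. (\ref{comm}) gives $\nabla\nabla_\phi S=[C_\phi,S]$, so $\nabla_\phi S=0$ and $[C_\phi,S]=0$ by the uniqueness of the splitting. The same holds for every $\nabla_t^jS$. On a subdomain, these elements span a subspace $M\subset\fg$ of constant dimension, which is preserved by $\nabla$, $\nabla_t$ and $\nabla_\phi$. Thus each partial derivative of $M$, viewed as a point of the Grassmannian, is given by the action of a holomorphic $\fg$-valued function. Integrating along the rays from one point, we obtain a gauge in which $M$ is constant. Then $U$ and $V$ lie in the normalizer of $M$, which must be all of $\fg$, so $M$ is an ideal. It commutes with $C_\phi\neq0$, hence $M=0$. This proves (II), and it also shows that $U$ determines $V$.

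\medskip
Let $\equiv$ denote equality of bilinear expressions modulo the image of $\nabla$. We compare such expressions after removing all derivatives from $\psi$, which does not raise the order. Apply $\nabla_\phi$ to the identity $\psi^\mu\nabla_tC_\mu+(\delta_\psi K^\mu)C_\mu=\nabla B_\psi$ and use eq. (\ref{comm}). The result is
\begin{equation}
\nabla_t\Lambda+(\delta_\phi\delta_\psi N^\mu)C_\mu\equiv[B_\phi,C_\psi]-[C_\phi,B_\psi]. \label{key}
\end{equation}

To compute the right-hand side, let $k$ stand for $D$ acting on $\phi$, and $\xi$ for $-\nabla$ acting on $C_\mu$. Integration by parts in the last identity of eq. (\ref{comm}) gives
\begin{equation}
B_\phi=\frac{\omega_\mu(k)-\omega_\mu(\xi)}{k-\xi}\,\phi^\mu C_\mu+\cdots,\qquad
\nabla_tC_\mu=-\omega_\mu(\xi)C_\mu+\cdots, \label{bphi}
\end{equation}
where the omitted terms come from $(\delta_\phi N^\mu)C_\mu$. On a bracket $[C_\mu,C_\nu]$, let $\xi$ act on the first entry, and let $s$ stand for $-\nabla$ acting on the whole bracket. Put
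\[
\tau_{\mu\nu}(\xi)=\omega_\mu(\xi)+\omega_\nu(s-\xi).
\]
For an integer $l$, let $\tau^{(l)}_{\mu\nu}$ be the part of $\xi^{-l}\tau_{\mu\nu}$ that is polynomial in $\xi$. Modulo the image of $\nabla$, a derivative of $\psi$ is replaced by $s-k$. The two difference quotients then combine into $(\tau_{\mu\nu}(k)-\tau_{\mu\nu}(\xi))/(k-\xi)$, and
\begin{equation}
[B_\phi,C_\psi]-[C_\phi,B_\psi]\equiv\sum_{j\geq0}\phi^\mu_j\psi^\nu\,\tau^{(j+1)}_{\mu\nu}[C_\mu,C_\nu]+\cdots, \label{rhs}
\end{equation}
with the contribution of $N^\mu$ omitted again. By eq. (\ref{norm}), up to lower powers of $\xi$,
\begin{equation}
\pm\tau_{\mu\nu}=\begin{cases}
2\xi^n-ns\,\xi^{n-1},&\mu=\nu\text{ and }n\text{ even},\\[2pt]
ns\,\xi^{n-1}-\binom n2s^2\xi^{n-2},&\text{otherwise},
\end{cases} \label{tau}
\end{equation}
with the plus sign for $\mu=1$. Since $[C_\mu,C_\mu]=0$, the sum in eq. (\ref{rhs}) has order at most $n-2$.

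Suppose that $\Lambda\neq0$ has order $m$. For a system (\ref{sys}), all terms of eq. (\ref{key}) except $\nabla_t\Lambda$ reduce to order at most $n-2$. Moreover,
\[
\nabla_t\Lambda\equiv\sum_j\tau_{\mu\nu}(k)\,S^j_{\mu\nu}\phi^\mu_j\psi^\nu+(\text{terms of order}\leq m+n-2),
\]
where $s=-\nabla$ acts on $S^j_{\mu\nu}$. In the first case of eq. (\ref{tau}), the terms of order $m+n$ give $S^m_{\mu\nu}=0$. In the second case, the terms of order $m+n-1$ give $\nabla S^m_{\mu\nu}=0$, so $S^m_{\mu\nu}=0$ by (II). This contradiction shows that $\Lambda=0$.

For the system (\ref{dnls}), the terms of eq. (\ref{key}) other than $\nabla_t\Lambda$ have order at most one. The terms of order $m+2$ still give $S^m_{11}=S^m_{22}=0$. If $m\geq1$, consider the coefficient of $\phi^\mu_{m+1}\psi^\nu$ with $\mu\neq\nu$. The terms $auv\phi^\mu_1$ of $D_t\phi^\mu$ and $auv\psi^\nu_1$ of $D_t\psi^\nu$ make opposite contributions, and the terms with $b$ are multiplied by $S^m_{11}$ or $S^m_{22}$. What remains is $\nabla S^m_{\mu\nu}=0$, again a contradiction. Hence $m=0$.

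In both cases we can use eq. (\ref{flat}), and $U$ is a polynomial in $u$, $v$. By eq. (\ref{bphi}), $B_\phi$ is polynomial in $u_j$, $v_j$, and so is $V$. The constant terms of $U$ and $V$ satisfy eq. (\ref{zcr}) and are removed by a gauge transformation $G(x,t)$. Consequently, every simple ZCR can be brought to the form
\begin{equation}
U=uP+vQ+uvR,\qquad V|_{u_j=v_j=0}=0, \label{form}
\end{equation}
where $P$, $Q$, $R$ depend only on $x$ and $t$, and $R=0$ for the systems (\ref{sys}). A prime or $\partial$ will denote $\partial/\partial x$. We put $P_j=\partial^jP$, $Q_j=\partial^jQ$ and
\[
H_j=[P_j,Q],\qquad H=H_0,\qquad E=[P,P_1],\qquad F=[Q,Q_1].
\]
\bigskip

The HNLS eq. (\ref{hnls}) with $\alpha=0$ can now be settled directly. For the system (\ref{dnls}), eq. (\ref{zcr}) gives $V=U_uu_1-U_vv_1+\Phi(x,t,u,v)$, where
\begin{align*}
\Phi_u&=auvU_u+bv^2U_v-U_u'+[U,U_u],\\
\Phi_v&=bu^2U_u+auvU_v+U_v'-[U,U_v].
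\end{align*}
With $\varepsilon=(a-2b)/2$, the condition $\Phi_{uv}=\Phi_{vu}$ means $R'=0$, $[R,P]=\varepsilon P$ and $[R,Q]=-\varepsilon Q$. Then
\[
\Phi=vQ_1-uP_1-uvH+\tfrac12auv(uP+vQ)+\tfrac12(a+b)u^2v^2R,
\]
and the terms of eq. (\ref{zcr}) without derivatives of $u$, $v$ are
\begin{align}
&u(P_t+P_2)+v(Q_t-Q_2)-u^2E+v^2F+uv(R_t+2H')\nonumber\\
&\quad+u^2v\bigl([H,P]-(a-b)P_1+2P\bigr)+uv^2\bigl([H,Q]-(a-b)Q_1-2Q\bigr)\nonumber\\
&\quad-\tfrac12b\varepsilon\,u^2v^2(uP-vQ)=0. \label{rest}
\end{align}
If $b\varepsilon\neq0$, then $P=Q=0$ and $R$ is constant. The ZCR is then abelian, not simple. If $b\varepsilon=0$, we solve eq. (\ref{rest}) by taking $J$ and $A$ from the case (A), with $\kappa=(b-a)\lambda-2$, and putting
\[
uP+vQ=e^{-(\lambda x+\lambda^2t)\ad J}A,\qquad R=\varepsilon J.
\]
The argument used for the two hierarchies shows that these ZCRs are simple for $\kappa\neq0$ and that $\lambda^2$ is an invariant. Since $b\varepsilon=-2\gamma(\beta-\gamma)$, Theorem 2 holds for $\alpha=0$.\bigskip

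We return to the systems (\ref{sys}), for which $C_1=P$, $C_2=Q$ and $\Lambda=0$, and derive the relations satisfied by $P$ and $Q$. By phase invariance, $N^\mu$ is at least cubic. So the terms omitted in eqs. (\ref{bphi}) and (\ref{rhs}) have degree at least two in $u_j$, $v_j$. In degree zero, where $\nabla$ becomes $\partial$, eqs. (\ref{key})--(\ref{rhs}) give
\begin{equation}
\partial_tC_\mu=-\omega_\mu(-\partial)C_\mu, \label{lin}
\end{equation}
\begin{equation}
\tau^{(l)}_{\mu\nu}[C_\mu,C_\nu]=\begin{cases}0,&l\geq1,\\-\partial_t\bigl(\xi^{-l}[C_\mu,C_\nu]\bigr),&l\leq0.\end{cases} \label{quad}
\end{equation}
The second line of eq. (\ref{quad}) follows from eq. (\ref{lin}).

In degree one, the left-hand side of eq. (\ref{key}) is a combination of terms $\phi^\mu_j\psi^\nu u^\sigma_iP_l$ and $\phi^\mu_j\psi^\nu u^\sigma_iQ_l$ with $i+j+l\leq n-2$. Their coefficients are constants that depend only on the system. By phase invariance, $P_l$ occurs only when exactly two of $\mu,\nu,\sigma$ equal $1$, and $Q_l$ only when exactly two equal $2$. We compare this with the following coefficients of eq. (\ref{rhs}), using $\nabla P=P_1+vH$.
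\begin{itemize}
\item At $\phi^1_{n-2}\psi^2$ we have $-n\nabla H$. Hence, with constants $\kappa$ and $\tilde\kappa$,
\begin{equation}
H'=0,\qquad[H,P]=\kappa P,\qquad[H,Q]=-\tilde\kappa Q. \label{r1}
\end{equation}
Here $-n\kappa$ is the coefficient of $\phi^1_{n-2}\psi^2uP$ on the left of eq. (\ref{key}).

\item For even $n$, at $\phi^1_{n-2}\psi^1$ we have $-2[\nabla P,P]$, so $E=0$. For odd $n$, at $\phi^1_{n-3}\psi^1$ we have $n\nabla[\nabla P,P]$, and we take its constant term and the coefficient of $u$. In both cases
\begin{equation}
E'=0,\qquad[E,P]=0. \label{r2}
\end{equation}

\item For odd $n$, at $\phi^1_{n-3}\psi^2$ we have $n\nabla[\nabla P,Q]-\binom n2\nabla^2H$. Its coefficient of $u$ is $n[H_1,P]-\binom n2\kappa P_1$. Hence
\begin{equation}
[H_1,P]=\kappa_1P_1+\kappa_0P, \label{r3}
\end{equation}
where the constants $\kappa_1$ and $\kappa_0$ depend only on the system.
\end{itemize}
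The interchange of $u$ and $v$, with $t\mapsto-t$ for even $n$, preserves our class. It gives the analogues of eqs. (\ref{r2}) and (\ref{r3}) for $F$ and $Q$; note that $[Q_1,P]=H_1$.

By eq. (\ref{lin}) and Taylor's formula, the values of $P_j$, $Q_j$ at one point span a space that contains all values of $P$ and $Q$. By eqs. (\ref{flat}) and (\ref{bphi}), the subalgebra generated by this space contains $V$ as well as $U$. So the $P_j$, $Q_j$ generate $\fg$ at every point. This has two consequences for a function $Z(x,t)\in\fg$ with $Z'=0$.

\medskip\noindent(III) \emph{If $[Z,P]=[Z,Q]=0$, then $Z=0$.} Indeed, $Z$ is central.

\medskip\noindent(IV) \emph{If $[Z,C_\mu]=\pi_\mu(\partial)C_\mu$ for $\mu=1,2$, where the polynomials $\pi_\mu$ have constant coefficients, then $Z_t=0$.} Indeed, by eq. (\ref{lin}), the fact (III) applies to $Z_t$.\bigskip

Let us now determine the algebra $\fg$. By (IV), $H$ is constant. All coefficients of $\tau_{12}$ are divisible by $s$, so
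\begin{equation}
\tau_{12}^{(n-1-j)}[P,Q]=\pm nH_j'\quad\text{whenever }H_0'=\dots=H_{j-1}'=0. \label{hj}
\end{equation}
For $j=1$, eq. (\ref{quad}) gives $H_1'=0$, where $H_t=0$ is used if $n=2$.

The Jacobi identity gives $[E,Q]=\kappa P_1-[H_1,P]$. If $E\neq0$, then $n$ is odd, and eqs. (\ref{r1})--(\ref{r3}) give
\begin{align*}
-2\kappa E&=[E,H]=[P,[E,Q]]=(\kappa-\kappa_1)E,\\
-2\kappa_0E&=[E,H_1]=[P_1,[E,Q]]=\kappa_0E.
\end{align*}
Thus
\begin{equation}
\kappa_1=3\kappa,\qquad\kappa_0=0\qquad\text{if }E\neq0. \label{kap}
\end{equation}
Put $r=1$ if $E=0$ and $r=3$ otherwise, and define $\tilde r$ from $F$ in the same way. In all cases
\begin{equation}
\begin{aligned}
{[H_1,P]}&=r\kappa P_1,&\qquad[E,Q]&=(1-r)\kappa P_1,\\
[H_1,Q]&=\tilde r\tilde\kappa Q_1,&[F,P]&=(1-\tilde r)\tilde\kappa Q_1.
\end{aligned} \label{r4}
\end{equation}

We must reject the possibility $H=0$. In that case $\kappa P=\tilde\kappa Q=0$, and $H_1=E=F=0$ by eqs. (\ref{r2}), (\ref{r4}) and (III). Since $\fg$ is not abelian, there is a least $m=i+j$ for which some $[\partial^iC_\mu,\partial^jC_\nu]$ is nonzero, and $m\geq2$. Differentiating the brackets with $i+j=m-1$, we see that this bracket equals $Z=[\partial^{m-1}C_\mu,\partial C_\nu]$ up to sign, as does $\xi^m[C_\mu,C_\nu]$. Both entries of $Z$ commute with $P$ and $Q$, so $Z$ does too. Take $l=\deg_\xi\tau_{\mu\nu}-m$ in eq. (\ref{quad}). The right-hand side vanishes because $-l<m$, and only the term with $\xi^m$ survives on the left. By eq. (\ref{tau}), $Z=0$ or $Z'=0$. Hence $Z=0$ by (III), a contradiction.

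So $H\neq0$. Then $0=[H,H]=(\kappa-\tilde\kappa)H$ gives $\tilde\kappa=\kappa$, and $\kappa\neq0$ by (III). Next, $0=[H_1,H]=(r-\tilde r)\kappa H_1$. If $H_1=0$, then $P_1=Q_1=0$ and $r=\tilde r=1$. Thus $\tilde r=r$ always, and the element $X=H_1/(r\kappa)$ satisfies
\begin{equation}
[X,P_j]=P_{j+1},\qquad[X,Q_j]=Q_{j+1}. \label{xx}
\end{equation}
By (IV), $X$ is constant. Eqs. (\ref{quad}) and (\ref{hj}) now give $H_2'=0$ for every $n\geq2$. We also have $H_2=[P,Q_2]$, $[P,P_2]=E'=0$ and $[Q,Q_2]=F'=0$. By the Jacobi identity, $T=H_2/\kappa$ satisfies
\begin{equation}
[T,P_j]=P_{j+2},\qquad[T,Q_j]=-Q_{j+2}. \label{tt}
\end{equation}

Fix a point $(x,t)$, with $E\neq0$ there if $r=3$. At this point, let $\fp^+$ and $\fp^-$ be the spans of the $P_j$ and of the $Q_j$, and put
\[
\fp=\fp^+\oplus\fp^-,\qquad\fk=\{Z\in\fg:[X,Z]=0,\ [Z,\fp]\subset\fp\}.
\]
The subalgebra $\fk$ contains $H$, $X$, $T$, $E$ and $F$. We claim that
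\begin{equation}
[\fp,\fp]\subset\fk. \label{pp}
\end{equation}

Associate $[P_i,P_j]$ with the polynomial $y^iz^j-y^jz^i$. Then $\ad X$ and $\ad T$ act as multiplication by $y+z$ and $y^2+z^2$, which generate all symmetric polynomials. So $[\fp^+,\fp^+]$ is spanned by the elements $(\ad X)^i(\ad T)^jE$, which lie in $\fk$. The same holds for $[\fp^-,\fp^-]$ with $F$. In particular, $\fp^+$ and $\fp^-$ are abelian if $r=1$.

For the mixed brackets we use induction. Assume that $H_0,\dots,H_m\in\fk$. Then $[P_i,Q_j]=(-1)^jH_{i+j}$ for $i+j\leq m+1$, by eq. (\ref{xx}). The element $H_m$ commutes with $H$, so it preserves $\fp^+$ and $\fp^-$. On these spaces $\ad T=\pm(\ad X)^2$, and $H_m$ commutes with $X$. Hence $[T,H_m]$ commutes with $\fp$ and vanishes. Therefore
\[
2[X,H_{m+1}]=\bigl[X,[P_{m+1},Q]-[P_m,Q_1]\bigr]=[P_{m+2},Q]-[P_m,Q_2]=[T,H_m]=0.
\]
Moreover, the elements
\begin{align*}
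[H_{m+1},P]&=\kappa P_{m+1}+[[P_{m+1},P],Q],\\
(-1)^{m+1}[H_{m+1},Q]&=-\kappa Q_{m+1}+[P,[Q_{m+1},Q]]
\end{align*}
lie in $\fp$. So $H_{m+1}\in\fk$, and eq. (\ref{pp}) is proved. It shows that $\fk+\fp$ is a subalgebra, hence $\fg=\fk+\fp$.

The element $X$ is semisimple. Indeed, its nilpotent part $Y$ annihilates $\fk$ and preserves $\fp$, since $\ad Y$ is a polynomial in $\ad X$ without constant term. If $Y\neq0$, the Jacobson-Morozov theorem \cite{Bou} gives an element $h=[Y,Z]$ with $[h,Y]=2Y$. We may take $Z\in\fp$. Then $h\in\fp$ and $[Z,h]\in\fk$, so $0=[Y,[Z,h]]=2h$, a contradiction.

Let $P^\lambda\in\fp^+$ and $Q^\lambda\in\fp^-$ be the components of $P$ and $Q$ on which $\ad X=-\lambda$. By eq. (\ref{pp}), two components commute unless their superscripts add up to zero. If the components are divided into mutually commuting groups, each group generates an ideal, so only one group is nonzero. There are two possibilities.

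\begin{itemize}
\item \textbf{Case (A): $r=1$.} The groups $\{P^\lambda,Q^{-\lambda}\}$ commute with each other. So $P=P^\lambda$ and $Q=Q^{-\lambda}$ for one $\lambda$. Then $P$, $Q$, $H$ span $\fg=\mathfrak{sl}_2$, and we can identify $uP+vQ=A$, $H=\kappa J$, $X=-\lambda J$.

\item \textbf{Case (B): $r=3$.} Only one group $\{P^{\pm\lambda},Q^{\pm\lambda}\}$ occurs, and $\lambda\neq0$ because $E\neq0$. Put
\[
e_1=P^\lambda,\quad e_2=P^{-\lambda},\quad f_1=Q^{-\lambda}/\kappa,\quad f_2=Q^\lambda/\kappa,\quad h_i=[e_i,f_i].
\]
Then $[e_1,f_2]=[e_2,f_1]=0$, $H=\kappa(h_1+h_2)$ and $X=-\frac13\lambda(h_1-h_2)$. The known action of $H$ and $X$ shows that $h_1$, $h_2$ commute and act on $e_i$, $f_i$ according to the Cartan matrix of $\mathfrak{sl}_3$. Since $E=2\lambda[e_1,e_2]$ commutes with $\fp^+$, we have $[e_i,[e_1,e_2]]=0$, and likewise $[f_i,[f_1,f_2]]=0$. These are Serre's defining relations \cite{Bou}. So $\fg=\mathfrak{sl}_3$, $uP+vQ=A$ and $X=-\lambda J$.

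Finally, put $\tau(k)=\omega(k)+\omega(-k)$. The first line of eq. (\ref{quad}) for $\mu=\nu=1$ says that
\[
\bigl(\tau(k)-\tau(\lambda)\bigr)\Bigl(\frac1{k-\lambda}-\frac1{k+\lambda}\Bigr)[e_1,e_2]=0
\]
for all $k$. So $\tau$ is constant, and $\omega$ is odd by eq. (\ref{norm}).
\end{itemize}

Eqs. (\ref{lin}) and (\ref{xx}) determine $P$ and $Q$ at all other points. Up to a constant conjugation,
\begin{equation}
U=GAG^{-1},\qquad G=e^{-(\lambda x+\omega(\lambda)t)J}, \label{final}
\end{equation}
which is the gauge transform of $\lambda J+A$ by $G$. Consequently, the cases (A) and (B) exhaust the simple ZCRs of all systems (\ref{sys}).\bigskip

It remains to count the admissible values of $\lambda$ for a system that belongs to neither hierarchy. Fix the case (A) or (B). Subtract from the system the member (\ref{hier}) of the corresponding hierarchy with the same $\omega$ and $\kappa$. The difference $(\Delta^1,\Delta^2)$ is nonzero and does not depend on $\lambda$. For an admissible $\lambda$, both systems have a ZCR with the matrix (\ref{final}), and their matrices $V$ and $\hat V$ are polynomials without constant terms. By eq. (\ref{zcr}),
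\[
\Delta^1P+\Delta^2Q=\nabla(V-\hat V).
\]
Let $(\Delta^1_*,\Delta^2_*)$ be the nonzero homogeneous part of $(\Delta^1,\Delta^2)$ of the lowest degree. The operator $D$ is injective on polynomials without constant terms, and $\ad U$ raises the degree. So $\Delta^1_*P+\Delta^2_*Q$ is a total $x$-derivative, and the same is true of $e^{-\lambda x}\Delta^1_*$ and $e^{\lambda x}\Delta^2_*$. Their variational derivatives vanish:
\begin{equation}
\sum_{j\leq n-2}(\lambda-D)^j\frac{\partial\Delta^1_*}{\partial u^\mu_j}=0,\qquad
\sum_{j\leq n-2}(-\lambda-D)^j\frac{\partial\Delta^2_*}{\partial u^\mu_j}=0. \label{roots}
\end{equation}
At least one of the left-hand sides is a nonzero polynomial in $\lambda$, as its highest nonzero term shows, and its degree is at most $n-2$.

So there are at most $n-2$ ZCRs of the case (A). In the case (B), $n$ is odd and both $\lambda$ and $-\lambda$ satisfy eq. (\ref{roots}), which leaves at most $(n-3)/2$ inequivalent ZCRs. If one of them exists, the constants of the system satisfy eq. (\ref{kap}). Eqs. (\ref{r3}) and (\ref{r4}) then force $P_1=0$, i.e. $\lambda=0$, in any ZCR of the case (A). The total number is then at most $(n-1)/2\leq n-2$. This completes the proof of Theorem 1.\bigskip

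We finally apply Theorem 1 to the HNLS eq. (\ref{hnls}) with $\alpha\neq0$. As in \cite{Sak}, the substitution
\[
w=u\exp\Bigl(\frac{ix}{6\alpha}-\frac{it}{216\alpha^3}\Bigr),\qquad y=x-\frac{t}{12\alpha^2},\qquad z=-\frac t\alpha
\]
gives the system
\begin{align}
u_t&=u_3+auvu_1+bu^2v_1+icu^2v,\nonumber\\
v_t&=v_3+auvv_1+bv^2u_1-icuv^2, \label{cmkdv}
\end{align}
where now $a=(\beta+\gamma)/\alpha$, $b=\gamma/\alpha$ and $c=(\beta-6\alpha)/(6\alpha^2)$.

The expression $\delta_\phi\delta_\psi N^1$ contains $au\phi^1_1\psi^2+2bu\phi^1\psi^2_1$. So the rule stated after eq. (\ref{r1}) gives
\[
\kappa=\tfrac13(2b-a)=\frac{\gamma-\beta}{3\alpha}.
\]
For $\beta=\gamma$ there is therefore no simple ZCR. Let $\beta\neq\gamma$. Since $n=3$, the count above allows the case (B) only when the system is the member of the Sasa-Satsuma hierarchy. By eq. (\ref{third}) this means $a=3b$, $c=0$, i.e. $\alpha:\beta:\gamma=1:6:3$.

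In the case (A) we have
\[
\Delta^1=(bD+ic)(u^2v),\qquad\Delta^2=(bD-ic)(uv^2),
\]
and eq. (\ref{roots}) reduces to $b\lambda+ic=0$. This condition is also sufficient. For $U=\lambda J+A$, it makes $\nabla(buvA)$ equal to the matrix $A$ with $u$, $v$ replaced by $\Delta^1$, $\Delta^2$. So we can take $V=\hat V+buvA$, that is,
\begin{equation}
V=\lambda^3J+\lambda^2A+\lambda\bigl([J,DA]-\kappa uvJ\bigr)+D^2A+[A,DA]+\tfrac13(a+b)uvA. \label{rigid}
\end{equation}
\begin{itemize}
\item If $b=c=0$, every $\lambda$ is admissible. This is the Hirota equation.
\item If $b=0$ and $c\neq0$, no $\lambda$ is admissible.
\item If $b\neq0$, the only admissible value is $\lambda=-ic/b$.
\end{itemize}
This proves Theorem 2. The pair (\ref{rigid}) itself lies within the reach of the prolongation method; what the theorem adds is its uniqueness among pairs of all orders. In particular, for $c=0$ and $b/a\neq0,\frac13$, the construction of Ghosh and Nandy examined in \cite{Sak} cannot be repaired by larger matrices, higher derivatives or explicit dependence on $x$ and $t$.

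Consequently, the five known cases are the only Lax integrable cases of the HNLS eq. (\ref{hnls}), and the NLS and Sasa-Satsuma hierarchies contain all Lax integrable systems (\ref{sys}) of every order.

\end{document}
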